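\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bbm,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ind}{\mathbbm{1}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ipr}[2]{\langle #1, #2 \rangle}
\newcommand{\cvp}{\overset{p}{\to}}
\newcommand{\cvd}{\overset{d}{\to}}
\newcommand{\MR}{\widehat{\mathcal{M}}_{\mathrm{R}}}
\newcommand{\rd}{^{(\mathrm{R})}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the efficiency of antitonic score matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
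\maketitle

\begin{abstract}
For linear regression with an unknown error density, Feng, Kao, Xu and Samworth identified the convex loss whose $M$-estimator has the least asymptotic variance, and showed that this variance is attained by a cross-fitted estimator built on a kernel estimate of the loss. We give short, self-contained proofs of these results. In the population problem, we write the score matching objective as an integral over level sets and optimise the integrand pointwise. For the estimator, contiguity and convexity reduce the analysis to a Taylor expansion of a smooth function, while monotonicity lets us control the estimated score through the Kolmogorov distance. A single quadratic expansion then handles symmetric errors, the slopes in a model with an intercept, and the intercept itself. The argument also removes the original moment and tail conditions on the errors, so that the only regularity required of their density is finite Fisher information.
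\end{abstract}

\section{Introduction}

Regression estimators defined by a convex loss are easy to compute, so it is natural to ask how efficient they can be. Suppose that
\begin{equation}
\label{eq:model}
Y_i = X_i^\top\beta_0 + \varepsilon_i, \qquad i = 1,\dotsc,n,
\end{equation}
where the pairs $(X_i,\varepsilon_i)$ are independent and identically distributed, $X_i$ takes values in $\R^d$, and $\varepsilon_i$ is independent of $X_i$ and has density $p_0$. If $\ell$ is a smooth convex loss and $\psi := -\ell'$ satisfies $\E\psi(\varepsilon_1) = 0$, then under regularity conditions the minimiser of $\beta \mapsto \sum_{i=1}^n \ell(Y_i - X_i^\top\beta)$ has limiting covariance
\[
V_{p_0}(\psi)\,\{\E(X_1X_1^\top)\}^{-1}, \quad\text{where}\quad V_{p_0}(\psi) = \frac{\E\psi^2(\varepsilon_1)}{\{\E\psi'(\varepsilon_1)\}^2}.
\]
\citet[Theorem~2]{feng} found the decreasing function $\psi_0^*$ that minimises $V_{p_0}$, together with the minimum value $1/i^*(p_0)$. Their main result is that this value can be attained without knowing $p_0$, either when the errors are symmetric (their Theorem~13) or when the model has an intercept (their Theorem~14).

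Our aim is to prove all three theorems, for the same estimators, by a much shorter route. The original proofs of the two limit theorems rest on more than fifteen supporting results. These include three equicontinuity lemmas based on covering arguments, three separate proofs of $\sqrt{n}$-consistency, a count of the residuals lying at kinks of the loss, an $L^1$ bound for kernel density estimators, and differentiability results for the mean of a shifted score. None of these is needed here.

In Section~\ref{sec:population} we treat the population problem. A decreasing function is determined by the endpoints of its level sets, and the score matching objective is an integral over levels in which each endpoint can be optimised separately. The lower bound, its attainment and the uniqueness of the minimiser all follow from this identity.

In Section~\ref{sec:regression} we turn to the estimators, for which we make two observations. First, the square of a decreasing function has intervals as its sublevel sets. Its integrals under the true and the smoothed empirical distributions can therefore be compared in Kolmogorov distance, which needs no moment condition (Proposition~\ref{prop:score}). Second, the errors are only ever evaluated at shifts that leave their joint law contiguous to the original one. An $L^2$ approximation that is valid at the unshifted errors is then automatically valid at the shifted ones. This removes the effect of the pilot estimator, and also lets us replace the rough, random score by a smooth deterministic function, to which Taylor's theorem applies (Proposition~\ref{prop:expansion}). Convexity then yields Theorems~\ref{thm:sym} and~\ref{thm:intercept}, under weaker hypotheses than before; see Remark~\ref{rem:assumptions}.

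Proofs are collected in the appendix (Section~\ref{sec:appendix}). Apart from elementary analysis and the classical limit theorems, they use two outside facts: the $n^{-1/2}$ rate for the empirical distribution function, and the convexity lemma stated in Section~\ref{sec:aux}. No result of \citet{feng} is assumed.

\subsection{Related work}

The problem, the function $\psi_0^*$ and the estimators are due to \citet{feng}; see \citet{samworth} for a survey, and \citet{lewis} for rates of score estimation under log-concavity. We know of no other proof of their theorems. From their argument we retain the scaling relation between the variance and the score matching objective, the use of truncation when $i^*(p_0) = \infty$, and the reparametrisation of the intercept.

The tools we substitute for the rest have a long history. Lemma~\ref{lem:level} is a form of the switch relation for least concave majorants \citep{groeneboom}, and the connection between these majorants and least squares projections is classical \citep{barlow}. Solving a monotone problem one level set at a time is the method of \citet{jordan}, who use the mixture representations of \citet{ehm} to study isotonic regression on finitely many points. We apply it to the score matching objective, where there need not be any score function to project.

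Contiguity is due to \citet{lecam}, and Lemma~\ref{lem:contiguity} is a conditional version of a standard fact about regression alternatives \citep{hajek}; we include a direct proof. Combining contiguity with $L^2$ approximation of a score function comes from the theory of rank statistics \citep{hajek,jureckova69}; see also \citet{jureckova77} for $M$-estimators. \citet{bickel} used contiguity to pass from errors to residuals in adaptive estimation, and the centring condition in Proposition~\ref{prop:expansion} is of the kind that appears there. The consistency of truncated kernel score estimators goes back to \citet{stone} and \citet{bickel}; see also \citet[Lemma~25.64]{vdv}. Finally, the use of convexity in place of equicontinuity follows \citet{andersen}, \citet{heiler}, \citet{pollard} and \citet{hjort}. Our contribution is to fit these ideas to the present problem, together with the Kolmogorov distance argument for the projected score.

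\subsection{Notation}

Let $P_0$ and $F_0$ be the law and the distribution function of $\varepsilon_1$, and put $P_0f := \int f\,dP_0$. We write $\norm{\cdot}$ and $\ipr{\cdot}{\cdot}$ for the norm and inner product of $L^2(P_0)$, $\norm{\cdot}_q$ for Lebesgue $L^q$ norms, and $|\cdot|$ for the Euclidean norm. Monotonicity is meant in the weak sense, $0/0 := 0$ and $[n] := \{1,\dotsc,n\}$. A distribution function $F$ is regarded as a function on $[-\infty,\infty]$, with $F^{-1}(u) := \inf\{z : F(z) \geq u\}$.

For a continuous $G \colon [0,1] \to \R$, let $\hat{G}$ be its least concave majorant. This is continuous and agrees with $G$ at the endpoints, since for each $\eta > 0$ the function $G$ lies below a line through $(0,G(0)+\eta)$, and similarly at~$1$. Its right derivative $\hat{G}\rd$, defined at $1$ by its left limit, is a decreasing, right-continuous, $[-\infty,\infty]$-valued function whose indefinite integral is $\hat{G}$ \citep[Section~24]{rockafellar}. For integrable $f$ on $(0,1)$, set $\MR f := \hat{G}\rd$, where $G(u) := \int_0^u f$.

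For a decreasing, right-continuous $\psi \colon \R \to [-\infty,\infty]$ and $\lambda \in \R$, let $z_\psi(\lambda) := \inf\{z \in \R : \psi(z) \leq \lambda\} \in [-\infty,\infty]$, so that
\begin{equation}
\label{eq:switch}
\psi(z) > \lambda \iff z < z_\psi(\lambda).
\end{equation}
We use without comment that a random variable is $o_p(1)$ or $O_p(1)$ if its conditional first or second absolute moment is; this follows from Markov's inequality.

\section{The antitonic score projection via level sets}
\label{sec:population}

In this section $p_0$ is a uniformly continuous density, so we may set $p_0(\pm\infty) := 0$. Let $\mathcal{S}_0 := \{z : 0 < F_0(z) < 1\}$, and let $\Psi_\downarrow(p_0)$ be the convex cone of decreasing, right-continuous $\psi \colon \R \to [-\infty,\infty]$ with $\norm{\psi} < \infty$. Such functions are finite on $\mathcal{S}_0$, and we define
\[
B(\psi) := -\int_{\mathcal{S}_0} p_0\,d\psi \in [0,\infty], \qquad D_{p_0}(\psi) := \norm{\psi}^2 - 2B(\psi), \qquad V_{p_0}(\psi) := \frac{\norm{\psi}^2}{B(\psi)^2},
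\]
the last when $\norm{\psi} > 0$. Here $D_{p_0}$ is the score matching objective. The \emph{antitonic projected score} and \emph{antitonic information} are
\[
\psi_0^* := \hat{J}_0\rd \circ F_0 \quad\text{and}\quad i^*(p_0) := \norm{\psi_0^*}^2, \qquad\text{where } J_0 := p_0 \circ F_0^{-1}.
\]
Since $p_0$ vanishes on every non-degenerate interval on which $F_0$ is constant, $p_0 = J_0 \circ F_0$ on $[-\infty,\infty]$. As $F_0$ is a continuous surjection between compact intervals, it follows that $J_0$ is continuous, with $J_0(0) = J_0(1) = 0$. Thus $\psi_0^*$ is well-defined, decreasing and right-continuous. The next lemma describes the level sets of any function of this form.

\begin{lemma}
\label{lem:level}
Let $P$ have a continuous distribution function $F$, let $G \colon [0,1] \to \R$ be continuous with $G(0) = 0$, and put $\varphi := \hat{G}\rd \circ F$. For all but countably many $\lambda \in \R$,
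\[
\max_{z \in [-\infty,\infty]} \bigl\{G\bigl(F(z)\bigr) - \lambda F(z)\bigr\} = \int (\varphi - \lambda)_+\,dP,
\]
and $z$ attains the maximum if and only if $F(z) = F\bigl(z_\varphi(\lambda)\bigr)$.
\end{lemma}

\begin{theorem}
\label{thm:population}
Let $p_0$ be a uniformly continuous density.
\begin{enumerate}[label=(\alph*)]
\item $P_0\psi_0^* = 0$ and $i^*(p_0) > 0$.
\item The infimum of $D_{p_0}$ over $\Psi_\downarrow(p_0)$ is $-i^*(p_0)$, whether or not this is finite.
\item If $i^*(p_0) < \infty$, then the infimum is attained at $\psi_0^*$ and nowhere else, and $B(\psi_0^*) = i^*(p_0)$. Every $\psi \in \Psi_\downarrow(p_0)$ with $\norm{\psi} > 0$ then has $V_{p_0}(\psi) \geq 1/i^*(p_0)$, with equality exactly for the positive multiples of~$\psi_0^*$.
\item Let $p_0$ be locally absolutely continuous, and put $\psi_0 := (p_0'/p_0)\Ind_{\{p_0 > 0\}}$ and $i(p_0) := \norm{\psi_0}^2$. If $p_0'$ is integrable, then $\psi_0^* = \MR(\psi_0 \circ F_0^{-1}) \circ F_0$. Moreover, $i^*(p_0) \leq i(p_0)$, with equality if $p_0$ is log-concave. When $i(p_0) < \infty$, equality implies log-concavity, and all $\psi \in \Psi_\downarrow(p_0)$ satisfy
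\begin{equation}
\label{eq:projection}
B(\psi) = \ipr{\psi}{\psi_0} \quad\text{and}\quad \norm{\psi - \psi_0^*}^2 \leq D_{p_0}(\psi) - D_{p_0}(\psi_0^*).
\end{equation}
\end{enumerate}
\end{theorem}

The proof rests on the identity
\begin{equation}
\label{eq:layer}
D_{p_0}(\psi) = -2\int_\R g_\lambda\bigl(z_\psi(\lambda)\bigr)\,d\lambda, \qquad\text{where } g_\lambda(z) := p_0(z) - \lambda F_0(z) + \lambda\Ind_{\{\lambda < 0\}}.
\end{equation}
By Lemma~\ref{lem:level}, the choice $\psi = \psi_0^*$ maximises the integrand at almost every level simultaneously.

\begin{remark}
Part \textit{(d)} makes explicit two provisos that are implicit in \citet{feng}. Integrability of $p_0'$ is needed for $\MR(\psi_0 \circ F_0^{-1})$ to be defined, and it holds whenever $i(p_0) < \infty$. Also, the equality $i^*(p_0) = i(p_0)$ cannot imply log-concavity when both sides are infinite. Indeed, an equal mixture of two disjointly supported translates of the $\mathrm{Beta}(2,2)$ density has $J_0(u) \sim \sqrt{6u}$ as $u \searrow 0$. Hence $i^*(p_0) = \infty$, since otherwise $\hat{J}_0(u) = o(\sqrt{u})$ by the Cauchy--Schwarz inequality.
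\end{remark}

\section{Semiparametric \texorpdfstring{$M$}{M}-estimation via contiguity and convexity}
\label{sec:regression}

\subsection{Score estimation from the true errors}
\label{sec:score}

Let $K$ be a kernel, let $h_n,\alpha_n,\gamma_n$ be positive deterministic tuning parameters, and write $K_h := h^{-1}K(\cdot/h)$. From real inputs $(e_i)_{i \in I}$, form the density $\tilde{p}_n := |I|^{-1}\sum_{i \in I} K_{h_n}(\cdot - e_i)$, with law $\tilde{P}_n$ and distribution function $\tilde{F}_n$, and define
\begin{equation}
\label{eq:psihat}
\tilde{S}_n := \{|\tilde{p}_n'| \leq \alpha_n,\ \tilde{p}_n \geq \gamma_n\}, \qquad \tilde{\psi}_n := \frac{\tilde{p}_n'}{\tilde{p}_n}\Ind_{\tilde{S}_n}, \qquad \hat{\psi}_n := \MR(\tilde{\psi}_n \circ \tilde{F}_n^{-1}) \circ \tilde{F}_n.
\end{equation}
This construction commutes with translation of the inputs. The function $\hat{\psi}_n$ is decreasing and right-continuous. It is also bounded by $M_n := \alpha_n/\gamma_n$, because $|\tilde{\psi}_n| \leq M_n$ and the least concave majorant of an $M_n$-Lipschitz function is $M_n$-Lipschitz. Our assumptions are as follows.
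\begin{enumerate}[label=(A\arabic*)]
\item \label{A:fisher} $p_0$ is locally absolutely continuous and $i(p_0) < \infty$.
\item \label{A:kernel} $K$ is a continuously differentiable probability density that vanishes outside $[-1,1]$.
\item \label{A:tuning} $\alpha_n \to \infty$, $\gamma_n \to 0$, $nh_n^3\gamma_n^2 \to \infty$ and $h_nM_n^2 \to 0$.
\item \label{A:design} $\E(X_1X_1^\top)$ is finite and positive definite.
\end{enumerate}
Condition~\ref{A:fisher} implies that $p_0$ is uniformly continuous (see Section~\ref{sec:proofs3}), so Theorem~\ref{thm:population} applies and $0 < i^*(p_0) < \infty$.

\begin{proposition}
\label{prop:score}
Assume \emph{\ref{A:fisher}--\ref{A:tuning}}, and let $I \equiv I_n \subseteq [n]$ satisfy $\liminf_n |I|/n > 0$. If $\hat{\psi}_n$ is computed from $(\varepsilon_i)_{i \in I}$, then $\norm{\hat{\psi}_n - \psi_0^*} \cvp 0$.
\end{proposition}

\subsection{Local shifts and a quadratic expansion}

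For deterministic $I \equiv I_n \subseteq [n]$, let $\mathcal{G}_I$ be the $\sigma$-algebra generated by all the covariates and by the errors outside~$I$. It is independent of $\varepsilon_I := (\varepsilon_i)_{i \in I}$. We call an array $t = (t_i)_{i \in I}$ of real random variables, depending on $n$, \emph{local} if it is $\mathcal{G}_I$-measurable and
\[
\max_{i \in I}|t_i| = o_p(1), \qquad \sum_{i \in I} t_i^2 = O_p(1).
\]
Linear combinations of local arrays are local. Under~\ref{A:design} we have $\max_{i \in [n]}|X_i| = o_p(n^{1/2})$, so $t_i = a_n + X_i^\top b_n$ is local whenever $a_n$ and $b_n$ are $\mathcal{G}_I$-measurable and $O_p(n^{-1/2})$. Random functions are understood to be jointly measurable.

\begin{lemma}
\label{lem:contiguity}
Assume \emph{\ref{A:fisher}}. Let $t$ be local, and let $T_n \colon \R^I \to \R$ be $\mathcal{G}_I$-measurable random functions. If $T_n(\varepsilon_I) \cvp 0$, then $T_n(\varepsilon_I - t) \cvp 0$.
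\end{lemma}

In particular, Proposition~\ref{prop:score} remains true for out-of-sample residuals from a $\sqrt{n}$-consistent pilot estimator. The lemma also gives the only expansion that we need.

\begin{proposition}
\label{prop:expansion}
Assume \emph{\ref{A:fisher}}, and let $\psi \in L^2(P_0)$ satisfy $P_0\psi = 0$. Let $\psi_n \in L^2(P_0)$ be real-valued, decreasing, $\mathcal{G}_I$-measurable random functions with $\norm{\psi_n - \psi} \cvp 0$, and put $\ell_n(z) := -\int_0^z \psi_n$. If $t$ and $w$ are local and
\begin{equation}
\label{eq:centring}
(P_0\psi_n)\sum_{i \in I} w_i = 0,
\end{equation}
then
\begin{equation}
\label{eq:expansion}
\sum_{i \in I}\bigl\{\ell_n(\varepsilon_i - t_i - w_i) - \ell_n(\varepsilon_i - t_i)\bigr\} = \sum_{i \in I} w_i\psi(\varepsilon_i) + \ipr{\psi}{\psi_0}\sum_{i \in I} w_i\Bigl(t_i + \frac{w_i}{2}\Bigr) + o_p(1).
\end{equation}
\end{proposition}

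Taking $\psi_n = \psi$, $t_i = 0$ and $w_i = X_i^\top b/\sqrt{n}$, and applying Lemma~\ref{lem:convexity}, confirms that $V_{p_0}(\psi)$ is the asymptotic variance factor for any fixed, real-valued $\psi \in \Psi_\downarrow(p_0)$ with $P_0\psi = 0$ and $B(\psi) > 0$. For an estimated score, there are two ways to ensure~\eqref{eq:centring}: make $\psi_n$ odd when $p_0$ is symmetric, or centre the covariates. These correspond to the two procedures of \citet{feng}, which we now recall.

\subsection{Linear regression with symmetric errors}

Split $[n]$ into folds $I_1,I_2,I_3$ with $|I_1| = |I_2| = \lfloor n/3 \rfloor$, and read their indices modulo~3. For $j \in \{1,2,3\}$, let $\bar{\beta}_n^{(j)}$ be a pilot estimator computed from the observations in $I_j$. Let $\hat{\psi}_{n,j}$ be given by~\eqref{eq:psihat} with inputs $(Y_i - X_i^\top\bar{\beta}_n^{(j)})_{i \in I_{j+1}}$, and put
\[
\hat{\psi}_{n,j}^{\mathrm{anti}}(z) := \frac{\hat{\psi}_{n,j}(z) - \hat{\psi}_{n,j}(-z)}{2}, \qquad \hat{\ell}_{n,j}^{\mathrm{sym}}(z) := -\int_0^z \hat{\psi}_{n,j}^{\mathrm{anti}}.
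\]
The $j$th criterion is
\begin{equation}
\label{eq:crit-sym}
\beta \mapsto \sum_{i \in I_{j+2}} \hat{\ell}_{n,j}^{\mathrm{sym}}(Y_i - X_i^\top\beta).
\end{equation}
Choose a minimiser of each of the three criteria and let $\hat{\beta}_n^\dagger$ be their average. Let $\hat{\beta}_n^\ddagger$ be a minimiser of the sum of the criteria. Here and below, any measurable choice of minimisers is allowed; the proofs show that they exist with probability tending to~1.

\begin{theorem}
\label{thm:sym}
In the model~\eqref{eq:model}, let $p_0$ be symmetric, assume \emph{\ref{A:fisher}--\ref{A:design}}, and suppose that each $\bar{\beta}_n^{(j)}$ is $\sqrt{n}$-consistent for $\beta_0$. If $\hat{\beta}_n \in \{\hat{\beta}_n^\dagger,\hat{\beta}_n^\ddagger\}$ for every $n$, then
\[
\sqrt{n}(\hat{\beta}_n - \beta_0) \cvd N_d\biggl(0,\frac{\{\E(X_1X_1^\top)\}^{-1}}{i^*(p_0)}\biggr).
\]
\end{theorem}

\subsection{Linear regression with an intercept term}

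Now let $d \geq 2$, $X_i = (\tilde{X}_i,1)$ and $\beta_0 = (\theta_0,\mu_0)$, and drop the symmetry assumption. Write $\tilde{m} := \E(\tilde{X}_1)$ and $\Sigma := \Cov(\tilde{X}_1)$, which is positive definite under~\ref{A:design}. Given a pilot estimator $\bar{\theta}_n^{(j)}$ computed from $I_j$, let $\hat{\psi}_{n,j}$ be given by~\eqref{eq:psihat} with inputs $(Y_i - \tilde{X}_i^\top\bar{\theta}_n^{(j)})_{i \in I_{j+1}}$, and put $\hat{\ell}_{n,j}(z) := -\int_0^z \hat{\psi}_{n,j}$. With $\bar{X}_{n,j}$ denoting the average of $(\tilde{X}_i)_{i \in I_{j+2}}$, the $j$th criterion is now
\begin{equation}
\label{eq:crit-int}
\theta \mapsto \sum_{i \in I_{j+2}} \hat{\ell}_{n,j}\bigl(Y_i - \bar{X}_{n,j}^\top\bar{\theta}_n^{(j)} - (\tilde{X}_i - \bar{X}_{n,j})^\top\theta\bigr).
\end{equation}
Define $\hat{\theta}_n^\dagger$ and $\hat{\theta}_n^\ddagger$ from these criteria as before, and let $\hat{\theta}_n$ be either of them. The intercept is identified through a known, decreasing, right-continuous function $\zeta \colon \R \to \R$. Put $\ell_\zeta(z) := -\int_0^z \zeta$, let $\hat{\mu}_n^\zeta$ minimise $\mu \mapsto \sum_{i=1}^n \ell_\zeta(Y_i - \tilde{X}_i^\top\hat{\theta}_n - \mu)$, and set $\hat{\beta}_n^\zeta := (\hat{\theta}_n,\hat{\mu}_n^\zeta)$.

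\begin{theorem}
\label{thm:intercept}
Assume \emph{\ref{A:fisher}--\ref{A:design}}, and suppose that each $\bar{\theta}_n^{(j)}$ is $\sqrt{n}$-consistent for $\theta_0$. Then $\sqrt{n}(\hat{\theta}_n - \theta_0) \cvd N_{d-1}\bigl(0,\Sigma^{-1}/i^*(p_0)\bigr)$. If also $\zeta \in L^2(P_0)$, $P_0\zeta = 0$ and $\upsilon := V_{p_0}(\zeta) \in (0,\infty)$, then $\sqrt{n}(\hat{\beta}_n^\zeta - \beta_0) \cvd N_d(0,\Gamma)$, where
\[
\Gamma := \frac{1}{i^*(p_0)}\begin{pmatrix} \Sigma^{-1} & -\Sigma^{-1}\tilde{m} \\ -\tilde{m}^\top\Sigma^{-1} & i^*(p_0)\upsilon + \tilde{m}^\top\Sigma^{-1}\tilde{m} \end{pmatrix}
\]
has inverse $i^*(p_0)\,\E(X_1X_1^\top) - \bigl(i^*(p_0) - 1/\upsilon\bigr)\E(X_1)\E(X_1)^\top$.
\end{theorem}

\begin{remark}
\label{rem:assumptions}
Our hypotheses are implied by those of \citet{feng}, who require in addition that
\begin{enumerate}[label=(\roman*),nosep]
\item $\E|\varepsilon_1|^\delta < \infty$ for some $\delta > 0$, and $n^{-2\rho/3}M_n^2 \to 0$ for some $\rho \in \bigl(0,\delta/(\delta+1)\bigr)$;
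\item the translates $\psi_0^*(\cdot \pm t_0)$ and $\zeta(\cdot \pm t_0)$ lie in $L^2(P_0)$ for some $t_0 > 0$;
\item $M_n\max_{i \in [n]}|X_i| = o_p(n^{1/2})$, and $K$ is twice continuously differentiable.
\end{enumerate}
Condition (ii) forces $\mathcal{S}_0 = \R$, whereas the theorems above also cover bounded errors, such as $\mathrm{Beta}(a,b)$ errors with $a,b > 2$.
\end{remark}

\section{Discussion}

The kernel construction enters the limit theorems only through Proposition~\ref{prop:score}. The same conclusions therefore hold for any real-valued, decreasing, translation equivariant score estimator that is consistent for $\psi_0^*$ in $L^2(P_0)$ when computed from the true errors. Since contiguity is a qualitative tool, the argument gives no rate for the remainder terms. It also relies on sample splitting and on $d$ being fixed, as the original proof does, and it would be interesting to know how far either can be relaxed.

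\begin{thebibliography}{99}

\bibitem[Andersen and Gill(1982)]{andersen}
Andersen, P.~K. and Gill, R.~D. (1982). Cox's regression model for counting processes: a large sample study. \emph{The Annals of Statistics}, 10:1100--1120.

\bibitem[Barlow et~al.(1972)]{barlow}
Barlow, R.~E., Bartholomew, D.~J., Bremner, J.~M., and Brunk, H.~D. (1972). \emph{Statistical Inference under Order Restrictions}. Wiley.

\bibitem[Bickel(1982)]{bickel}
Bickel, P.~J. (1982). On adaptive estimation. \emph{The Annals of Statistics}, 10:647--671.

\bibitem[Dvoretzky et~al.(1956)]{dkw}
Dvoretzky, A., Kiefer, J., and Wolfowitz, J. (1956). Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator. \emph{The Annals of Mathematical Statistics}, 27:642--669.

\bibitem[Ehm et~al.(2016)]{ehm}
Ehm, W., Gneiting, T., Jordan, A., and Kr\"uger, F. (2016). Of quantiles and expectiles: consistent scoring functions, Choquet representations and forecast rankings. \emph{Journal of the Royal Statistical Society, Series B}, 78:505--562.

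\bibitem[Feng et~al.(2024)]{feng}
Feng, O.~Y., Kao, Y.-C., Xu, M., and Samworth, R.~J. (2024). Optimal convex $M$-estimation via score matching. \emph{arXiv:2403.16688}. Theorem numbers refer to the revised version.

\bibitem[Groeneboom(1985)]{groeneboom}
Groeneboom, P. (1985). Estimating a monotone density. In \emph{Proceedings of the Berkeley Conference in Honor of Jerzy Neyman and Jack Kiefer}, volume~II, pages 539--555. Wadsworth.

\bibitem[H\'ajek and \v{S}id\'ak(1967)]{hajek}
H\'ajek, J. and \v{S}id\'ak, Z. (1967). \emph{Theory of Rank Tests}. Academic Press.

\bibitem[Heiler and Willers(1988)]{heiler}
Heiler, S. and Willers, R. (1988). Asymptotic normality of R-estimates in the linear model. \emph{Statistics}, 19:173--184.

\bibitem[Hjort and Pollard(1993)]{hjort}
Hjort, N.~L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. Technical report, available as \emph{arXiv:1107.3806}.

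\bibitem[Jordan et~al.(2019)]{jordan}
Jordan, A.~I., M\"uhlemann, A., and Ziegel, J.~F. (2019). Optimal solutions to the isotonic regression problem. \emph{arXiv:1904.04761}.

\bibitem[Jure\v{c}kov\'a(1969)]{jureckova69}
Jure\v{c}kov\'a, J. (1969). Asymptotic linearity of a rank statistic in regression parameter. \emph{The Annals of Mathematical Statistics}, 40:1889--1900.

\bibitem[Jure\v{c}kov\'a(1977)]{jureckova77}
Jure\v{c}kov\'a, J. (1977). Asymptotic relations of $M$-estimates and $R$-estimates in linear regression model. \emph{The Annals of Statistics}, 5:464--472.

\bibitem[Le~Cam(1960)]{lecam}
Le~Cam, L. (1960). Locally asymptotically normal families of distributions. \emph{University of California Publications in Statistics}, 3:37--98.

\bibitem[Lewis et~al.(2025)]{lewis}
Lewis, R.~M., Feng, O.~Y., Reeve, H. W.~J., Xu, M., and Samworth, R.~J. (2025). Learning the score under shape constraints. \emph{arXiv:2512.14624}.

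\bibitem[Pollard(1991)]{pollard}
Pollard, D. (1991). Asymptotics for least absolute deviation regression estimators. \emph{Econometric Theory}, 7:186--199.

\bibitem[Rockafellar(1970)]{rockafellar}
Rockafellar, R.~T. (1970). \emph{Convex Analysis}. Princeton University Press.

\bibitem[Samworth(2025)]{samworth}
Samworth, R.~J. (2025). Nonparametric inference under shape constraints: past, present and future. \emph{arXiv:2509.26040}.

\bibitem[Stone(1975)]{stone}
Stone, C.~J. (1975). Adaptive maximum likelihood estimators of a location parameter. \emph{The Annals of Statistics}, 3:267--284.

\bibitem[van~der Vaart(1998)]{vdv}
van~der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\end{thebibliography}

\section{Appendix}
\label{sec:appendix}

Throughout, we abbreviate $D := D_{p_0}$ and $i^* := i^*(p_0)$, and write $\psi_M^* := (-M) \vee \psi_0^* \wedge M$ for $M > 0$. If $P$ has a continuous distribution function $F$, then $F$ maps $P$ to the uniform distribution on $(0,1)$, and
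\begin{equation}
\label{eq:quantile}
\int_{-\infty}^z f\,dP = \int_0^{F(z)} f \circ F^{-1} \qquad\text{for } f \in L^1(P),\ z \in [-\infty,\infty].
\end{equation}

\subsection{Proofs for Section~\ref{sec:population}}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Discard the countably many $\lambda$ for which $\hat{G}$ has slope $\lambda$ on a non-degenerate interval. For any other $\lambda$, the function $u \mapsto \hat{G}(u) - \lambda u = \int_0^u(\hat{G}\rd - \lambda)$ has the unique maximiser
\[
u_\lambda := \mathrm{Leb}\{u \in (0,1) : \hat{G}\rd(u) > \lambda\} = P(\varphi > \lambda) = F\bigl(z_\varphi(\lambda)\bigr),
\]
and its maximum is $\int_0^1(\hat{G}\rd - \lambda)_+ = \int(\varphi - \lambda)_+\,dP$. An affine function majorises $G$ if and only if it majorises $\hat{G}$, so $u \mapsto G(u) - \lambda u$ has the same maximum. Since $G \leq \hat{G}$, this can only be attained at $u_\lambda$. Finally, $F$ maps $[-\infty,\infty]$ onto $[0,1]$.
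\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:population}]
\textit{(a)} We have $P_0\psi_0^* = \int_0^1 \hat{J}_0\rd = \hat{J}_0(1) - \hat{J}_0(0) = 0$. Also $i^* = \int_0^1(\hat{J}_0\rd)^2 > 0$, because $\hat{J}_0$ is not identically zero.

\medskip\noindent
\textit{(b)} Let $\psi \in \Psi_\downarrow(p_0)$. By~\eqref{eq:switch}, $\{\lambda : a < z_\psi(\lambda) \leq b\} = [\psi(b),\psi(a))$ for $a < b$ in $\mathcal{S}_0$. Thus the image of Lebesgue measure under $z_\psi$ agrees with $-d\psi$ on $\mathcal{S}_0$, outside which $p_0$ vanishes. Together with the layer cake formula, this gives
\begin{equation}
\label{eq:two-layers}
B(\psi) = \int_\R p_0\bigl(z_\psi(\lambda)\bigr)\,d\lambda, \qquad \norm{\psi}^2 = 2\int_\R \lambda\bigl\{F_0\bigl(z_\psi(\lambda)\bigr) - \Ind_{\{\lambda < 0\}}\bigr\}\,d\lambda,
\end{equation}
which proves~\eqref{eq:layer}. By Lemma~\ref{lem:level} with $G = J_0$, and by~\textit{(a)}, for almost every $\lambda$ the function $g_\lambda$ is maximised at $z_{\psi_0^*}(\lambda)$, with maximum
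\[
g_\lambda^* := P_0(\psi_0^* - \lambda)_+ + \lambda\Ind_{\{\lambda < 0\}} =
\begin{cases}
P_0(\psi_0^* - \lambda)_+ & \text{if } \lambda \geq 0 \\
P_0(\lambda - \psi_0^*)_+ & \text{if } \lambda < 0.
\end{cases}
\]
Since $\int_\R g_\lambda^*\,d\lambda = i^*/2$, we obtain $D(\psi) \geq -i^*$. For the truncation $\psi_M^*$, the integrand in~\eqref{eq:layer} equals $g_\lambda^*$ for almost every $\lambda \in (-M,M)$. It is $g_\lambda(-\infty) = 0$ for $\lambda > M$, and $g_\lambda(\infty) = 0$ for $\lambda < -M$. Hence
\begin{equation}
\label{eq:truncation}
D(\psi_M^*) = -2\int_{-M}^M g_\lambda^*\,d\lambda \to -i^* \qquad\text{as } M \to \infty.
\end{equation}

\noindent
\textit{(c)} Now $\psi_0^* \in \Psi_\downarrow(p_0)$, and~\eqref{eq:layer} gives $D(\psi_0^*) = -i^*$, that is, $B(\psi_0^*) = i^*$.

For uniqueness, we first claim that $p_0(z_0) > 0$ at any finite maximiser $z_0$ of $g_\lambda$. Otherwise $H := F_0 - F_0(z_0)$ would satisfy $H' = p_0 \leq \lambda H$, so $z \mapsto e^{-\lambda z}H(z)$ would be decreasing. As $H$ is increasing and vanishes at $z_0$, this would force $H \equiv 0$, which is absurd. By the claim, no two distinct maximisers share a value of $F_0$, so by Lemma~\ref{lem:level}, $g_\lambda$ has only one maximiser for almost every $\lambda$. Therefore, if $D(\psi) = -i^*$, then $z_\psi = z_{\psi_0^*}$ almost everywhere, and so $\psi = \psi_0^*$ on all of $\R$ by~\eqref{eq:switch}.

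Next let $\norm{\psi} > 0$. We have $B(\psi) < \infty$ by~\textit{(b)}, and $V_{p_0}(\psi) = \infty$ if $B(\psi) = 0$. Otherwise $c := B(\psi)/\norm{\psi}^2$ is positive and $-1/V_{p_0}(\psi) = D(c\psi) \geq -i^*$, with equality only if $c\psi = \psi_0^*$. Conversely, every positive multiple of $\psi_0^*$ has variance factor $i^*/B(\psi_0^*)^2 = 1/i^*$.

\medskip\noindent
\textit{(d)} Note that $p_0' = 0$ almost everywhere on $\{p_0 = 0\}$. If $p_0'$ is integrable, then $p_0(z) = \int_{-\infty}^z \psi_0\,dP_0$ and $P_0\psi_0 = 0$, so~\eqref{eq:quantile} gives
\begin{equation}
\label{eq:J0}
J_0(u) = \int_0^u \psi_0 \circ F_0^{-1}.
\end{equation}
This proves the formula for $\psi_0^*$. If $p_0$ is log-concave, then $p_0'$ is integrable by unimodality, and $\psi_0$ has a decreasing version on $\mathcal{S}_0$. Then $J_0$ is concave by~\eqref{eq:J0}, so $\psi_0^* = \psi_0$ $P_0$-almost everywhere and $i^* = i(p_0)$.

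For the remaining claims we may assume that $i(p_0) < \infty$, so that $\norm{p_0'}_1 \leq \norm{\psi_0} < \infty$. By~\eqref{eq:two-layers} and Fubini's theorem,
\[
B(\psi) = \int_\R\int \bigl(\Ind_{\{\psi > \lambda\}} - \Ind_{\{\lambda < 0\}}\bigr)\psi_0\,dP_0\,d\lambda = \ipr{\psi}{\psi_0}.
\]
Thus $D(\psi) = \norm{\psi - \psi_0}^2 - i(p_0)$, and $i^* \leq i(p_0)$ by~\textit{(b)}. By~\textit{(c)}, $\psi_0^*$ is the point of the convex set $\Psi_\downarrow(p_0)$ nearest to $\psi_0$ in $L^2(P_0)$. This gives the inequality in~\eqref{eq:projection}, as well as $i(p_0) - i^* = \norm{\psi_0^* - \psi_0}^2$. If the last quantity is zero, then $J_0 = \hat{J}_0$ by~\eqref{eq:J0}, and this function is positive on $(0,1)$. Hence $p_0 > 0$ on $\mathcal{S}_0$ and $(\log p_0)' = \psi_0^*$ almost everywhere there, so $p_0$ is log-concave.
\end{proof}

\subsection{Proofs for Section~\ref{sec:regression}}
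\label{sec:proofs3}

Assume~\ref{A:fisher} and put $s := \sqrt{p_0}$. Applying dominated convergence to the derivative of $(p_0 + \eta)^{1/2}$ as $\eta \searrow 0$ shows that $s$ is locally absolutely continuous, with $s' = \psi_0s/2 \in L^2(\R)$. The increment $\Delta_t := s(\cdot - t) - s$ equals $-t\int_0^1 s'(\cdot - vt)\,dv$. By the Cauchy--Schwarz inequality and the continuity of translation in $L^2(\R)$,
\begin{equation}
\label{eq:sobolev}
\norm{\Delta_t}_\infty \leq \norm{s'}_2|t|^{1/2}, \qquad \norm{\Delta_t}_2 \leq \norm{s'}_2|t|, \qquad \norm{\Delta_t + ts'}_2 = o(|t|) \ \text{ as } t \to 0.
\end{equation}
In particular, $s$ is uniformly continuous and square-integrable, hence bounded. Consequently $p_0$ is bounded and $1/2$-H\"older, and $p_0' = 2ss' \in L^2(\R)$.

\begin{proof}[Proof of Proposition~\ref{prop:score}]
We drop the subscript $n$ from $h,\alpha,\gamma,M$ and from the objects defined in Section~\ref{sec:score}. By~\ref{A:tuning}, $M \to \infty$, $h^{1/2} = o(\gamma)$ and $n^{-1/2} = o(h\gamma)$. The empirical distribution function $\mathbb{F}$ of $\varepsilon_I$ satisfies $\norm{\mathbb{F} - F_0}_\infty = O_p(n^{-1/2})$ \citep{dkw}. Since $\tilde{F} = K_h * \mathbb{F}$ and $\tilde{p} = K_h' * \mathbb{F}$,
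\begin{align}
\label{eq:kolmogorov}
\norm{\tilde{F} - F_0}_\infty &\leq \norm{\mathbb{F} - F_0}_\infty + h\norm{p_0}_\infty = O_p(h) = o_p(M^{-2}), \\
\norm{\tilde{p} - p_0}_\infty &\leq h^{-1}\norm{K'}_1\norm{\mathbb{F} - F_0}_\infty + O(h^{1/2}) = o_p(\gamma). \notag
\end{align}
We may therefore work on the event $\{\norm{\tilde{p} - p_0}_\infty \leq \gamma/2\}$, on which $p_0 \geq \gamma/2$ throughout $\tilde{S}$.

\medskip\noindent
\emph{Step 1: the function $f := \tilde{p}'\Ind_{\tilde{S}}/p_0$ satisfies $\norm{f - \psi_0} \cvp 0$.} Write $\tilde{p}' = 2s\,(K_h * s') + r_1 + r_2$, where
\[
r_1 := \tilde{p}' - K_h * p_0', \qquad r_2 := 2\int K_h(t)\,\Delta_t(\cdot)\,s'(\cdot - t)\,dt.
\]
As $\E\tilde{p}' = K_h * p_0'$, integrating the variance gives $\E\norm{r_1}_2^2 \leq \norm{K'}_2^2/(|I|h^3) = o(\gamma^2)$. By~\eqref{eq:sobolev}, $\norm{r_2}_2 \leq 2\norm{s'}_2^2h^{1/2} = o(\gamma)$. On $\tilde{S}$ we have $(f - \psi_0)s = \tilde{p}'/s - 2s'$, so
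\[
\norm{(f - \psi_0)\Ind_{\tilde{S}}} \leq 2\norm{K_h * s' - s'}_2 + (2/\gamma)^{1/2}\norm{r_1 + r_2}_2 \cvp 0.
\]
The same decomposition shows that $\norm{\tilde{p}'}_2 = O_p(1)$, whence
\[
P_0(\tilde{S}^c) \leq P_0(p_0 < 2\gamma) + \norm{p_0}_\infty\norm{\tilde{p}'}_2^2/\alpha^2 \cvp 0.
\]
Since $\psi_0 \in L^2(P_0)$, it follows that $\norm{\psi_0\Ind_{\tilde{S}^c}} \cvp 0$, which completes this step.

\medskip\noindent
\emph{Step 2: a basic inequality.} For decreasing, right-continuous $\psi$ with $|\psi| \leq M$, let
\[
\tilde{D}(\psi) := \int(\psi^2 - 2\psi\tilde{\psi})\,d\tilde{P} = \int\psi^2\,d\tilde{P} - 2\ipr{\psi}{f}.
\]
By Fubini's theorem, $-\tilde{D}(\psi)/2$ differs by a term not involving $\psi$ from
\[
\int_{-M}^M\int_{-\infty}^{z_\psi(\lambda)}(\tilde{\psi} - \lambda)\,d\tilde{P}\,d\lambda.
\]
By~\eqref{eq:quantile} and Lemma~\ref{lem:level} with $G(u) = \int_0^u \tilde{\psi} \circ \tilde{F}^{-1}$, the choice $\psi = \hat{\psi}$ maximises the inner integral for almost every $\lambda$. Hence $\tilde{D}(\hat{\psi}) \leq \tilde{D}(\psi_M^*)$.

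For every $\psi$ as above, the sets $\{\psi^2 \leq y\}$ are intervals, so
\[
\biggl|\int\psi^2\,d(\tilde{P} - P_0)\biggr| \leq \int_0^{M^2}\bigl|(\tilde{P} - P_0)(\psi^2 \leq y)\bigr|\,dy \leq 2M^2\norm{\tilde{F} - F_0}_\infty.
\]
Since $D(\psi) = \norm{\psi}^2 - 2\ipr{\psi}{\psi_0}$, it follows from~\eqref{eq:kolmogorov} and Step~1 that $|\tilde{D}(\psi) - D(\psi)| \leq \eta_n(1 + \norm{\psi})$, where $\eta_n = o_p(1)$ does not depend on $\psi$. Now~\eqref{eq:projection} and~\eqref{eq:truncation} give
\begin{align*}
\norm{\hat{\psi} - \psi_0^*}^2 \leq D(\hat{\psi}) - D(\psi_0^*) &\leq D(\psi_M^*) - D(\psi_0^*) + \eta_n\bigl(2 + \norm{\hat{\psi}} + \norm{\psi_0^*}\bigr) \\
&\leq o_p(1)\bigl(1 + \norm{\hat{\psi} - \psi_0^*}\bigr),
\end{align*}
and so $\norm{\hat{\psi} - \psi_0^*} \cvp 0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contiguity}]
For real $t$, let $\xi(t) := \Delta_t(\varepsilon_1)/s(\varepsilon_1)$. Since $s$ and $s + \Delta_t$ both have unit $L^2(\R)$ norm, $\E\xi(t) = -\norm{\Delta_t}_2^2/2$, while $\E\xi(t)^2 \leq \norm{\Delta_t}_2^2$. Both are $O(t^2)$ by~\eqref{eq:sobolev}. As $t \to 0$, the indicator of $E_t := \{\Delta_t < -s/2\}$ tends to zero pointwise, so by~\eqref{eq:sobolev} and dominated convergence,
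\[
\Pr\bigl(\xi(t) < -1/2\bigr) \leq 4\int_{E_t}\Delta_t^2 \leq 8\norm{\Delta_t + ts'}_2^2 + 8t^2\int_{E_t}(s')^2 = o(t^2).
\]
Now take the local array $(t_i)_{i \in I}$ and put $\xi_i := \Delta_{t_i}(\varepsilon_i)/s(\varepsilon_i)$. Conditioning on $\mathcal{G}_I$, these three bounds show that $\sum_i\xi_i$ and $\sum_i\xi_i^2$ are $O_p(1)$, and that $\Pr(\min_i\xi_i < -1/2) \to 0$. Since $\log(1 + x) \geq x - x^2$ for $x \geq -1/2$, the likelihood ratio
\[
\Lambda_n := \prod_{i \in I}\frac{p_0(\varepsilon_i - t_i)}{p_0(\varepsilon_i)} = \prod_{i \in I}(1 + \xi_i)^2
\]
satisfies $\limsup_n\Pr(\Lambda_n < \eta) \to 0$ as $\eta \searrow 0$. For $\delta,\eta > 0$, a change of variables conditional on $\mathcal{G}_I$ gives
\[
\eta\,\Pr\bigl(|T_n(\varepsilon_I - t)| > \delta,\ \Lambda_n \geq \eta\bigr) \leq \E\bigl(\Lambda_n\Ind_{\{|T_n(\varepsilon_I - t)| > \delta\}}\bigr) \leq \Pr\bigl(|T_n(\varepsilon_I)| > \delta\bigr) \to 0.
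\]
Letting $n \to \infty$ and then $\eta \searrow 0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
All sums are over $i \in I$. By~\eqref{eq:centring}, subtracting $P_0\psi_n$ from $\psi_n$ does not change the left-hand side of~\eqref{eq:expansion}, and it does not increase $\norm{\psi_n - \psi}$. We may thus assume that $P_0\psi_n = 0$. We first show that, for any local $t$,
\begin{equation}
\label{eq:linear}
\sum w_i\psi_n(\varepsilon_i - t_i) = \sum w_i\psi(\varepsilon_i) + \ipr{\psi}{\psi_0}\sum w_it_i + o_p(1).
\end{equation}
Smooth, compactly supported functions are dense in $L^2(P_0)$. By centring them, we obtain deterministic smooth functions $\phi_n$ with compactly supported derivatives, $P_0\phi_n = 0$ and $\norm{\phi_n - \psi} \to 0$. Repeating terms of this sequence if necessary, we can arrange that $C_n := \norm{\phi_n'}_\infty + \norm{\phi_n''}_\infty$ grows so slowly that $C_n\max_i|t_i| \cvp 0$.

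Given $\mathcal{G}_I$, the sum $\sum w_i(\psi_n - \phi_n)(\varepsilon_i)$ has mean zero and variance $\norm{\psi_n - \phi_n}^2\sum w_i^2 = o_p(1)$. It is therefore $o_p(1)$, and by Lemma~\ref{lem:contiguity} so is $\sum w_i(\psi_n - \phi_n)(\varepsilon_i - t_i)$. The same variance calculation gives $\sum w_i(\phi_n - \psi)(\varepsilon_i) = o_p(1)$. By Taylor's theorem,
\[
\Bigl|\sum w_i\phi_n(\varepsilon_i - t_i) - \sum w_i\phi_n(\varepsilon_i) + \sum w_it_i\phi_n'(\varepsilon_i)\Bigr| \leq C_n\max_i|t_i|\sum|w_it_i| = o_p(1).
\]
Finally, $\sum w_it_i\phi_n'(\varepsilon_i)$ has conditional variance at most $C_n^2\max_it_i^2\sum w_i^2 = o_p(1)$ and conditional mean $(P_0\phi_n')\sum w_it_i$. Integration by parts gives $P_0\phi_n' = -\ipr{\phi_n}{\psi_0} \to -\ipr{\psi}{\psi_0}$, and~\eqref{eq:linear} follows.

The left-hand side of~\eqref{eq:expansion} is $\int_0^1 q_n$, where $q_n(v) := \sum w_i\psi_n(\varepsilon_i - t_i - vw_i)$ is increasing in $v$. It therefore lies between the left and right Riemann sums of $q_n$ with mesh $1/k$. Applying~\eqref{eq:linear} to the local arrays $t + vw$ for $v \in \{0,1/k,\dotsc,1\}$, we see that these Riemann sums differ from the right-hand side of~\eqref{eq:expansion} by $\mp\ipr{\psi}{\psi_0}\sum w_i^2/(2k) + o_p(1)$. Since $\sum w_i^2 = O_p(1)$ and $k$ is arbitrary, the result follows.
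\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:sym} and~\ref{thm:intercept}]
Fix $j$, and define the following quantities in the two settings.
\[
\begin{array}{l|ccccc}
 & \psi_n & W_i & Z_i & \delta_n & b \\ \hline
\text{Theorem~\ref{thm:sym}} \rule{0pt}{3ex} & \hat{\psi}_{n,j}^{\mathrm{anti}} & X_i & X_i & 0 & \sqrt{n}(\beta - \beta_0) \\[3pt]
\text{Theorem~\ref{thm:intercept}} & \hat{\psi}_{n,j}(\cdot + \mu_0) & \tilde{X}_i - \bar{X}_{n,j} & \tilde{X}_i - \tilde{m} & \bar{X}_{n,j}^\top(\bar{\theta}_n^{(j)} - \theta_0) & \sqrt{n}(\theta - \theta_0)
\end{array}
\]
In both cases $A := \E(Z_1Z_1^\top)$ is positive definite. With $\ell_n(z) := -\int_0^z\psi_n$, the criterion~\eqref{eq:crit-sym} or~\eqref{eq:crit-int} equals, up to a term not involving $b$, the convex function
\[
L_{n,j}(b) := \sum_{i \in I_{j+2}}\Bigl\{\ell_n\Bigl(\varepsilon_i - \delta_n - \frac{W_i^\top b}{\sqrt{n}}\Bigr) - \ell_n(\varepsilon_i - \delta_n)\Bigr\}.
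\]

\noindent
\emph{The estimated score.} In the second setting, $\psi_n$ is obtained by applying~\eqref{eq:psihat} to the inputs $\varepsilon_i - \tilde{X}_i^\top(\bar{\theta}_n^{(j)} - \theta_0)$, $i \in I_{j+1}$. These are local shifts of the errors, so $\norm{\psi_n - \psi_0^*} \cvp 0$ by Proposition~\ref{prop:score} and Lemma~\ref{lem:contiguity}. In the first setting, the same argument gives $\norm{\hat{\psi}_{n,j} - \psi_0^*} \cvp 0$. There, the symmetry of $p_0$ implies that $J_0(u) = J_0(1 - u)$, so $\psi_0^*$ is odd $P_0$-almost everywhere. Taking the odd part is then a contraction of $L^2(P_0)$ that fixes $\psi_0^*$, so again $\norm{\psi_n - \psi_0^*} \cvp 0$.

\medskip\noindent
\emph{The regression coefficients.} Apply Proposition~\ref{prop:expansion} with $I = I_{j+2}$, $\psi = \psi_0^*$, $t_i = \delta_n$ and $w_i = W_i^\top b/\sqrt{n}$, for fixed $b$. The function $\psi_n$ is $\mathcal{G}_I$-measurable and both arrays are local. In the first setting $P_0\psi_n = 0$ and $\delta_n = 0$, while in the second $\sum w_i = 0$. Either way,~\eqref{eq:centring} holds and $\sum w_it_i = 0$. Moreover, $\sum w_i^2 \cvp b^\top Ab/3$, and $\ipr{\psi_0^*}{\psi_0} = B(\psi_0^*) = i^*$ by Theorem~\ref{thm:population}. Since $W_i - Z_i$ is $o_p(1)$ and does not depend on $i$, and $n^{-1/2}\sum\psi_0^*(\varepsilon_i) = O_p(1)$, we obtain
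\[
L_{n,j}(b) = U_{n,j}^\top b + \frac{i^*}{6}\,b^\top Ab + o_p(1), \qquad\text{where } U_{n,j} := \frac{1}{\sqrt{n}}\sum_{i \in I_{j+2}}Z_i\psi_0^*(\varepsilon_i) = O_p(1).
\]
By Lemma~\ref{lem:convexity}, any minimiser of $L_{n,j}$ is $-3(i^*A)^{-1}U_{n,j} + o_p(1)$, and any minimiser of $\sum_jL_{n,j}$ is $-(i^*A)^{-1}\sum_jU_{n,j} + o_p(1)$. For both versions of cross-fitting, the rescaled estimation error is therefore
\begin{equation}
\label{eq:bhat}
\hat{b}_n = -\frac{A^{-1}}{i^*\sqrt{n}}\sum_{i=1}^nZ_i\psi_0^*(\varepsilon_i) + o_p(1).
\end{equation}
The vectors $Z_i\psi_0^*(\varepsilon_i)$ have mean zero and covariance $i^*A$, so $\hat{b}_n \cvd N(0,A^{-1}/i^*)$. This proves Theorem~\ref{thm:sym} and the first assertion of Theorem~\ref{thm:intercept}.

\medskip\noindent
\emph{The intercept.} Here $Z_i = \tilde{X}_i - \tilde{m}$ and $\ipr{\zeta}{\psi_0} = B(\zeta) \in (0,\infty)$. Proposition~\ref{prop:expansion} with $I = [n]$, $\psi_n = \psi = \zeta$ and $t = 0$ gives
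\begin{align*}
L_n^\zeta(b,a) &:= \sum_{i=1}^n\Bigl\{\ell_\zeta\Bigl(\varepsilon_i - \frac{a + Z_i^\top b}{\sqrt{n}}\Bigr) - \ell_\zeta(\varepsilon_i)\Bigr\} \\
&\phantom{:}= \frac{1}{\sqrt{n}}\sum_{i=1}^n(a + Z_i^\top b)\zeta(\varepsilon_i) + \frac{B(\zeta)}{2}(a^2 + b^\top\Sigma b) + o_p(1).
\end{align*}
As $L_n^\zeta$ is jointly convex, Lemma~\ref{lem:convexity} makes this expansion uniform on compact sets, so we may substitute $b = \hat{b}_n = O_p(1)$. By the definition of $\hat{\mu}_n^\zeta$, the quantity $\hat{a}_n := \sqrt{n}(\hat{\mu}_n^\zeta - \mu_0) + \tilde{m}^\top\hat{b}_n$ minimises the convex function
\[
a \mapsto L_n^\zeta(\hat{b}_n,a) - L_n^\zeta(\hat{b}_n,0) = \frac{a}{\sqrt{n}}\sum_{i=1}^n\zeta(\varepsilon_i) + \frac{B(\zeta)}{2}a^2 + o_p(1).
\]
By Lemma~\ref{lem:convexity} once more, $\hat{a}_n = -B(\zeta)^{-1}n^{-1/2}\sum_{i=1}^n\zeta(\varepsilon_i) + o_p(1)$. Since $\E Z_1 = 0$, these summands are uncorrelated with those in~\eqref{eq:bhat}, so the central limit theorem yields
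\[
R\sqrt{n}(\hat{\beta}_n^\zeta - \beta_0) = \begin{pmatrix}\hat{b}_n \\ \hat{a}_n\end{pmatrix} \cvd N_d\bigl(0,\diag(\Sigma^{-1}/i^*,\upsilon)\bigr), \qquad\text{where } R := \begin{pmatrix} I_{d-1} & 0 \\ \tilde{m}^\top & 1 \end{pmatrix}.
\]
Multiplying by $R^{-1}$ gives the covariance $\Gamma$. Its inverse is $R^\top\diag(i^*\Sigma,1/\upsilon)R = i^*\Cov(X_1) + \E(X_1)\E(X_1)^\top/\upsilon$, which is the stated matrix.
\end{proof}

\subsection{An auxiliary result on convex processes}
\label{sec:aux}

The \emph{convexity lemma} \citep[Section~6]{pollard} states that if random convex functions from $\R^k$ to $\R$ converge in probability at each point to a deterministic real-valued function, then they converge in probability uniformly on each compact set. We use the following consequence, which is the Basic Corollary of \citet{hjort}.

\begin{lemma}
\label{lem:convexity}
Let $L_n \colon \R^k \to \R$ be random convex functions such that $L_n(b) = U_n^\top b + b^\top Ab/2 + o_p(1)$ for each~$b$, where $U_n = O_p(1)$ and $A$ is a fixed positive definite matrix. Then the remainder is $o_p(1)$ uniformly on compact sets. Moreover, $L_n$ has a minimiser with probability tending to~1, and any sequence of minimisers equals $-A^{-1}U_n + o_p(1)$.
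\end{lemma}

\begin{proof}
For the first claim, apply the convexity lemma to $b \mapsto L_n(b) - U_n^\top b$. Since $U_n = O_p(1)$, it follows for each $\delta > 0$ that, with probability tending to~1, $L_n$ is strictly larger everywhere on the sphere of radius $\delta$ about $-A^{-1}U_n$ than at its centre. On this event, convexity ensures that $L_n$ attains its minimum, and does so only inside the sphere.
\end{proof}

\end{document}
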